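\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Thick quasiconvexity and Lipschitz representatives]{On infinity thick quasiconvexity and Lipschitz representatives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev space, Lipschitz representative, thick quasiconvexity, Poincar\'e inequality}
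\subjclass[2020]{Primary: 46E36. Secondary: 30L99}

\begin{abstract}
Garc\'ia-Bravo, Ikonen, and Zhu proved that a locally complete, infinitesimally doubling metric measure space $Z$ satisfies $\LIP^{\infty}(Z)=W^{1,\infty}(Z)$ exactly when it is very $\infty$-thick quasiconvex up to a scale. They also related both properties to the weak $(1,\infty)$-Poincar\'e inequality. We give a short, self-contained proof of their theorem with explicit constants.

The proof tests the analytic hypothesis on a distance function in which short jumps are allowed at a penalty. This function is continuous by construction, so no measurability theorem and no density points are required. As a result, the infinitesimal doubling assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $Z=(Z,d,\mu)$ is a locally complete metric measure space whose balls have positive and finite measure.

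Let $\LIP^{\infty}(Z)$ be the space of bounded Lipschitz functions, and let $W^{1,\infty}(Z)$ be the image of the Newton--Sobolev space $N^{1,\infty}(Z)$ in $L^{\infty}(Z)$. The first space is always contained in the second, and we are concerned with the question of when they coincide. General background can be found in \cite{HKST}.

\subsection{Lipschitz representatives of Sobolev functions}
The answer involves curves that spend no length in a prescribed null set. Given $C\geq1$ and $R\in(0,\infty]$, the space $Z$ is called \emph{very $\infty$-thick $(C,R)$-quasiconvex} if, for each Borel null set $N$, any two points $x,y$ of any ball of radius $R$ are joined by a curve of length at most $Cd(x,y)$ that has zero length in $N$. For doubling measures and $R=\infty$, Durand-Cartagena, Jaramillo, and Shanmugalingam obtained the following result, building on their earlier work \cite{DJS12}.

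\begin{proposition}[{\cite[Theorem 3.1]{DJS16}}]
If $\mu$ is doubling, then very $\infty$-thick $(C,\infty)$-quasiconvexity for some $C$ is equivalent to the weak $(1,\infty)$-Poincar\'e inequality. Both hold exactly when $Z$ is connected and the spaces $\LIP^{\infty}(Z)$ and $W^{1,\infty}(Z)$ coincide and have comparable energy seminorms.
\end{proposition}

Garc\'ia-Bravo, Ikonen, and Zhu \cite{GIZ} found the local counterpart, in which one compares the full norms:
\begin{equation}\label{eq:norms}
    c\|u\|_{\LIP^{\infty}(Z)}\leq\|u\|_{W^{1,\infty}(Z)}\leq\|u\|_{\LIP^{\infty}(Z)}
    \quad\text{for all $u\in W^{1,\infty}(Z)$.}
\end{equation}
Instead of doubling, they assume that $\mu$ is infinitesimally doubling, that is,
$\limsup_{r\to0}\mu(B(z,2r))/\mu(B(z,r))<\infty$ for almost every $z$. See \cite{CS} for related earlier work under this assumption, and \cite{CCI} for a recent application to spaces with curvature bounded from above.

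Our purpose is to give a short proof of their main result, \cite[Theorem 1.2]{GIZ}. The statement below differs from the original only in that infinitesimal doubling is not assumed and the constants are written out.

\begin{theorem}\label{thm:main}
Let $Z$ be a locally complete metric measure space whose balls have positive and finite measure. Consider the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
    \item $\LIP^{\infty}(Z)=W^{1,\infty}(Z)$, and \eqref{eq:norms} holds for some $c\in(0,1]$.
    \item $Z$ is very $\infty$-thick $(C,R)$-quasiconvex for some $C\geq1$ and $R\in(0,\infty]$.
    \item $Z$ supports a weak $(1,\infty)$-Poincar\'e inequality up to some scale.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent, and they imply \textup{(3)}. If $\mu$ is doubling up to some scale, all three are equivalent. More precisely:
\begin{enumerate}[label=\textup{(\alph*)}]
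    \item \textup{(2)} implies \textup{(1)} with $1/c=\max\{C,1+2/R\}$, and it implies \textup{(3)} up to scale $R$ with constants $(C,C+1)$.
    \item \textup{(1)} implies \textup{(2)} for all $C\geq1$ and $R\in(0,\infty)$ with $1/C<c-(1-c)R$, for instance for $C=2/c$ and $R=c/2$.
    \item If $\mu$ is $D$-doubling and \textup{(3)} holds with constants $(C_P,\lambda)$, both up to scale $r_0$, then \textup{(2)} holds with $C=1+16C_PD^2$ and $R=r_0/(4C)$.
\end{enumerate}
\end{theorem}

\subsection{The method and its origins}
The difficulty lies in producing the curves in (b) and (c). The natural test function is a distance measured along curves with zero length in $N$, but it is not even clear that such a function is measurable. In \cite{GIZ}, measurability is obtained as in \cite{JJRRS}, which rests on the theory of analytic sets. An argument with Lebesgue density points then gives curves between sets of positive measure. A local version of \cite[Theorem 3.1]{DJS16} upgrades these to curves between prescribed points, and the implication from the Poincar\'e inequality is referred to \cite[Proposition 4.3]{DJS12}.

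We change the test function. Besides following curves with zero length in $N$, one may jump from a point $p$ to a nearby point $q$ at the cost $2Cd(p,q)$. The least cost of reaching a point is then a continuous function, and $1$ is still a weak upper gradient of it. Each of the two analytic hypotheses forces its Lipschitz constant to be less than $C$. Hence every jump can be replaced by a route of at most half the cost, and repeating this replacement produces the curve. This single argument, Proposition~\ref{prop:curves}, serves both (b) and (c). It works with prescribed endpoints from the start, and it uses only the basic properties of length and curve integrals.

The ingredients have a history. Constructing a curve by repeatedly filling gaps is familiar from Semmes' theorem that a Poincar\'e inequality implies quasiconvexity; see the appendices of \cite{Cheeger} and \cite{KM}. Gap filling is also used, with null sets, in \cite{DJS16}. The closest precedents for our test function are due to Bate and Li \cite{BL} and Eriksson-Bique \cite{EB}, who minimize over curve fragments that avoid a given set and penalize the gaps. Our contribution is to observe that such a function removes the measure theory from the proof of Theorem~\ref{thm:main}, once the jumps are adapted to local completeness. The two remaining steps, Proposition~\ref{prop:pointwise} and Lemma~\ref{lem:telescope}, are standard, and we include their proofs.

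\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:thick} contains the whole proof of Theorem~\ref{thm:main}, followed by two remarks.

\section{Preliminaries}\label{sec:prelim}

The measure $\mu$ is Borel regular. Open and closed balls are written $B(z,r)$ and $\overline{B}(z,r)$. For $B=B(z,r)$, we put $\lambda B=B(z,\lambda r)$ and $u_B=\mu(B)^{-1}\int_Bu\,d\mu$. \emph{Local completeness} means that each point has a complete neighbourhood. We call $\mu$ \emph{$D$-doubling up to scale $r_0$} if $\mu(B(z,2r))\leq D\mu(B(z,r))$ whenever $z\in Z$ and $0<r<r_0$.

Since balls have positive measure, an equality or a non-strict inequality between continuous functions that holds almost everywhere holds everywhere.

\subsection{Curves}
A \emph{curve} is a continuous map $\gamma\colon[a,b]\to Z$, possibly constant. Its length is $\ell(\gamma)$, and $\int_\gamma\rho\,ds$ is the integral with respect to arc length. For a Borel set $N\subset Z$, we call $\gamma$ \emph{$N$-transversal} if it is rectifiable and $\int_\gamma\chi_N\,ds=0$.

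In \cite{GIZ}, a curve family $\Gamma$ is called \emph{$\infty$-negligible} when some Borel function $g\colon Z\to[0,\infty]$ vanishes almost everywhere and has infinite integral over each rectifiable member of $\Gamma$. This happens exactly when, for some Borel null set $N$, no member of $\Gamma$ is $N$-transversal: take $N=\{g>0\}$ in one direction and $g=\infty\cdot\chi_N$ in the other. The definitions below, which use transversal curves, therefore agree with those of \cite{GIZ}.

\subsection{Lipschitz and Newton--Sobolev spaces}
We write $\lip(u)\in[0,\infty]$ for the least Lipschitz constant of $u\colon Z\to\R$, and we set
$\|u\|_{\LIP^{\infty}(Z)}=\|u\|_{L^{\infty}(Z)}+\lip(u)$.

\begin{definition}\label{def:gradient}
A Borel function $\rho\colon Z\to[0,\infty]$ is an \emph{$\infty$-weak upper gradient} of $u\colon Z\to\R$ if there is a Borel null set $N$ such that
\[
    |u(\gamma(a))-u(\gamma(b))|\leq\int_\gamma\rho\,ds
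    \quad\text{for every $N$-transversal curve $\gamma\colon[a,b]\to Z$.}
\]
\end{definition}

The space $W^{1,\infty}(Z)$ consists of the classes $u\in L^{\infty}(Z)$ that have a representative with an essentially bounded $\infty$-weak upper gradient $\rho$. Its norm is
\[
    \|u\|_{W^{1,\infty}(Z)}=\|u\|_{L^{\infty}(Z)}+\inf\|\rho\|_{L^{\infty}(Z)},
\]
where the infimum runs over all such $\rho$. For a Lipschitz function, the constant $\lip(u)$ is admissible. So the inclusion $\LIP^{\infty}(Z)\subset W^{1,\infty}(Z)$ always holds, and so does the second inequality in \eqref{eq:norms} for $u\in\LIP^{\infty}(Z)$.

\section{Thick quasiconvexity and the Poincar\'e inequality}\label{sec:thick}

\subsection{Thick quasiconvexity}

\begin{definition}
Let $C\geq1$ and $R\in(0,\infty]$. We call $Z$ \emph{very $\infty$-thick $(C,R)$-quasiconvex} if, whenever $N$ is a Borel null set, $x_0\in Z$, and $x,y\in B(x_0,R)$, there is an $N$-transversal curve $\gamma$ from $x$ to $y$ with $\ell(\gamma)\leq Cd(x,y)$.
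\end{definition}

Integration along these curves gives a pointwise estimate.

\begin{proposition}\label{prop:pointwise}
Let $Z$ be very $\infty$-thick $(C,R)$-quasiconvex, let $\rho$ be an $\infty$-weak upper gradient of $u\colon Z\to\R$, and let $B$ be an open ball of radius $r\leq R$. Then
\begin{equation}\label{eq:pointwise}
    |u(x)-u(y)|\leq Cd(x,y)\|\rho\|_{L^{\infty}((C+1)B)}
    \quad\text{for all $x,y\in B$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\|\rho\|_{L^{\infty}((C+1)B)}$. Enlarge the null set $N$ of Definition~\ref{def:gradient} so that $\rho\leq M$ on $(C+1)B\setminus N$. Join $x$ to $y$ by an $N$-transversal curve $\gamma$ with $\ell(\gamma)\leq Cd(x,y)<2Cr$. Each point of $\gamma$ is within distance $Cr$ of $x$ or of $y$, so $\gamma$ lies in $(C+1)B$. Hence $|u(x)-u(y)|\leq\int_\gamma\rho\,ds\leq M\ell(\gamma)$.
\end{proof}

The following converse is the core of the note.

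\begin{proposition}\label{prop:curves}
Let $C\geq1$ and $R\in(0,\infty)$. Suppose that $\lip(u)<C$ for every continuous function $u\colon Z\to[0,2CR]$ that has $1$ as an $\infty$-weak upper gradient. Then $Z$ is very $\infty$-thick $(C,R)$-quasiconvex.
\end{proposition}

\begin{proof}
Fix a Borel null set $N$. A \emph{jump} is a pair $(p,q)$ of distinct points such that
\[
    \overline{B}(p,Cd(p,q))\cap\overline{B}(q,Cd(p,q))\quad\text{is complete.}
\]
This condition is symmetric in $p$ and $q$. By local completeness, for each $p$ it holds for all $q\neq p$ close enough to $p$.

A \emph{chain} is a finite sequence of $N$-transversal curves and jumps, each starting where the previous one ends. A curve \emph{costs} its length, a jump $(p,q)$ costs $2Cd(p,q)$, and a chain costs the sum of the costs of its members.

\smallskip
\emph{Step 1: If $0<d(x,y)<2R$, then some chain from $x$ to $y$ costs less than $Cd(x,y)$.}

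With the convention $\inf\emptyset=\infty$, define
\[
    u(z)=\min\bigl\{2CR,\ \inf\{\text{cost of $\sigma$}:\text{$\sigma$ is a chain from $x$ to $z$}\}\bigr\}.
\]
Curves and jumps can be reversed and appended to chains. So $|u(p)-u(q)|$ is at most the cost of any jump or $N$-transversal curve from $p$ to $q$. For jumps, this shows that $u$ is continuous. For curves, it shows that $1$ is an $\infty$-weak upper gradient of $u$. Thus $\lip(u)<C$. Since $u(x)=0$, we get $u(y)<Cd(x,y)<2CR$, which proves the claim.

\smallskip
\emph{Step 2: If $0<d(x,y)<2R$, then some $N$-transversal curve from $x$ to $y$ has length at most $T:=Cd(x,y)$.}

We define a map $\gamma$ into $Z$ on successively larger sets $F_0\subset F_1\subset\dots\subset[0,T]$ so that:
\begin{enumerate}[label=(\roman*)]
    \item $[0,T]\setminus F_n$ consists of finitely many disjoint open intervals, the \emph{gaps} of $F_n$, of total length at most $2^{-n}T$;
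    \item $b-a=Cd(\gamma(a),\gamma(b))$ for each gap $(a,b)$ of $F_n$;
    \item on each component of $F_n$, the map $\gamma$ is a $1$-Lipschitz $N$-transversal curve.
\end{enumerate}
Start with $F_0=\{0,T\}$, $\gamma(0)=x$, and $\gamma(T)=y$.

Let $(a,b)$ be a gap of $F_n$. By (ii), we have $0<d(\gamma(a),\gamma(b))\leq T/C<2R$, so Step~1 gives a chain from $\gamma(a)$ to $\gamma(b)$ that costs less than $b-a$. Let $\gamma$ follow this chain from time $a$ on. It runs through each curve at unit speed. For each jump $(p,q)$, it leaves a new gap of length $Cd(p,q)$, taking the values $p$ and $q$ at the two ends. The time used is at most the cost, so the chain is finished before time $b$, and we keep $\gamma$ constant from then until $b$. The length of each new gap is half the cost of its jump, so the new gaps have total length at most $(b-a)/2$. Doing this in every gap of $F_n$ defines $F_{n+1}$ and preserves (i)--(iii).

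By (ii), (iii), and $C\geq1$, the map $\gamma$ is $1$-Lipschitz on each $F_n$. Hence it is $1$-Lipschitz on $F=\bigcup_nF_n$, which is dense in $[0,T]$ by (i). If $(a,b)$ is a gap of $F_1$, then $\gamma$ maps $F\cap[a,b]$ into
\[
    \overline{B}(\gamma(a),b-a)\cap\overline{B}(\gamma(b),b-a).
\]
This set is complete, by (ii) and because $(\gamma(a),\gamma(b))$ is a jump. Therefore $\gamma$ extends to a $1$-Lipschitz curve $\gamma\colon[0,T]\to Z$ from $x$ to $y$, and $\ell(\gamma)\leq T$.

Finally, by (iii), only the gaps of $F_n$ contribute to $\int_\gamma\chi_N\,ds$. By (i), this integral is at most $2^{-n}T$ for every $n$, so $\gamma$ is $N$-transversal.

\smallskip
Two points of an open ball of radius $R$ are at distance less than $2R$, and equal points are joined by a constant curve. So Step~2 proves the proposition.
\end{proof}

\subsection{Poincar\'e inequalities}

\begin{definition}
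Let $C_P>0$ and $\lambda\geq1$. We say that $Z$ supports a \emph{weak $(1,\infty)$-Poincar\'e inequality up to scale $r_0$ with constants $(C_P,\lambda)$} if
\[
    \frac{1}{\mu(B)}\int_B|u-u_B|\,d\mu\leq C_P\diam(B)\|\rho\|_{L^{\infty}(\lambda B)}
\]
whenever $B$ is an open ball of radius at most $r_0$, the function $u\colon Z\to\R$ is integrable on bounded sets, and $\rho$ is an $\infty$-weak upper gradient of $u$.
\end{definition}

We need the usual telescoping argument (see, for example, \cite{HK}) only for continuous functions.

\begin{lemma}\label{lem:telescope}
Suppose that, up to scale $r_0$, the measure $\mu$ is $D$-doubling and $Z$ supports a weak $(1,\infty)$-Poincar\'e inequality with constants $(C_P,\lambda)$. If $u$ is bounded and continuous and has $1$ as an $\infty$-weak upper gradient, then
\[
    |u(x)-u(y)|\leq16C_PD^2d(x,y)\quad\text{whenever $d(x,y)<r_0/2$.}
\]
\end{lemma}

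\begin{proof}
Let $s=d(x,y)\in(0,r_0/2)$ and $z\in\{x,y\}$. Put $B_0=B(x,2s)$, and $B_j=B(z,2^{1-j}s)$ for $j\geq1$. For every $j\geq0$ we have $B_{j+1}\subset B_j\subset4B_{j+1}$. Hence $\mu(B_j)\leq D^2\mu(B_{j+1})$, and
\[
    |u_{B_{j+1}}-u_{B_j}|\leq\frac{D^2}{\mu(B_j)}\int_{B_j}|u-u_{B_j}|\,d\mu\leq C_PD^2\,2^{2-j}s.
\]
By continuity, $u_{B_j}\to u(z)$. Summing over $j$ gives $|u(z)-u_{B_0}|\leq8C_PD^2s$ for both $z=x$ and $z=y$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove (a), (b), and (c).

(a) Averaging \eqref{eq:pointwise} over $x,y\in B$ gives the Poincar\'e inequality up to scale $R$ with constants $(C,C+1)$.

To prove (1), let $u$ be a representative of an element of $W^{1,\infty}(Z)$ with an essentially bounded $\infty$-weak upper gradient $\rho$. By \eqref{eq:pointwise},
\[
    |u(x)-u(y)|\leq C\|\rho\|_{L^{\infty}(Z)}d(x,y)\quad\text{if $d(x,y)<R$.}
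\]
In particular, $u$ is continuous, so $|u|\leq\|u\|_{L^{\infty}(Z)}$ everywhere. Thus $|u(x)-u(y)|\leq(2/R)\|u\|_{L^{\infty}(Z)}d(x,y)$ if $d(x,y)\geq R$. Together, these bounds give
\[
    \|u\|_{\LIP^{\infty}(Z)}\leq(1+2/R)\|u\|_{L^{\infty}(Z)}+C\|\rho\|_{L^{\infty}(Z)}.
\]
Taking the infimum over $\rho$ yields (1) with the stated constant.

(b) Let $u$ be as in Proposition~\ref{prop:curves}, and put $v=u-CR$. Then $v\in W^{1,\infty}(Z)$ and $\|v\|_{L^{\infty}(Z)}\leq CR$. Being continuous, $v$ equals its Lipschitz representative, so \eqref{eq:norms} gives
\[
    c\|v\|_{L^{\infty}(Z)}+c\lip(u)\leq\|v\|_{L^{\infty}(Z)}+1.
\]
Therefore $c\lip(u)\leq1+(1-c)CR<cC$, by the assumption on $C$ and $R$. Proposition~\ref{prop:curves} gives (2).

(c) As $C$ does not depend on $r_0$, we may assume that $r_0<\infty$. Let $u$ be as in Proposition~\ref{prop:curves}, so that $0\leq u\leq2CR=r_0/2$. If $d(x,y)\geq r_0/2$, then $|u(x)-u(y)|\leq d(x,y)$. Lemma~\ref{lem:telescope} covers all other pairs. Hence $\lip(u)\leq\max\{1,16C_PD^2\}<C$, and Proposition~\ref{prop:curves} gives (2).
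\end{proof}

\begin{remark}
For $c=1$, part (b) allows every $C>1$ and every finite $R$, hence also $R=\infty$. For $R=\infty$, part (a) gives $c=1/C$. So $\LIP^{\infty}(Z)=W^{1,\infty}(Z)$ with equal norms exactly when $Z$ is very $\infty$-thick $(C,\infty)$-quasiconvex for all $C>1$. This recovers \cite[Theorem 1.4]{GIZ}, again without infinitesimal doubling.
\end{remark}

\begin{remark}
If $Z$ is complete, then every pair of distinct points is a jump, and the function $u$ of Step~1 is $2C$-Lipschitz from the outset. The hypothesis of Proposition~\ref{prop:curves} then only needs to be checked on Lipschitz functions. This fails for the slit disc, which explains the restriction on jumps. Indeed, Lipschitz functions on the slit disc extend to the disc and so satisfy $\lip(u)=\|\nabla u\|_{L^{\infty}}$, yet nearby points on opposite sides of the slit need not be joined by short curves.
\end{remark}

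\end{document}
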